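\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Half twists and cones on cyclic cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Izadi proved that a cyclic cubic fourfold has a Kuga-Satake
correspondence. We give a short proof, which reaches the Kuga-Satake variety
directly through a one-parameter family of cones over an elliptic curve. We
also reprove their realization of half twists in the cohomology of
hypersurfaces, in every degree and dimension, with a change of variables in
an integral taking the place of Shioda's decomposition theorem.
\end{abstract}

\maketitle

\noindent{\bf Introduction}

\medskip

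Let $Y$ be the cyclic cover of $\PP^k$ of degree $d\geq 3$ branched along a
smooth hypersurface of degree $d$. The field $K$ of $d$-th roots of unity
acts on the part $V\subset H^k(Y)$ where the covering group acts through
faithful characters. Lowering one of the two Hodge indices on each eigenspace
gives a Hodge structure $V_{1/2}$ of weight $k-1$, van Geemen's half twist
\cite{vG}. It comes with an inclusion $V\subset V_{1/2}\otimes K_{-1/2}$,
where $K_{-1/2}$ is the $H^1$ of an abelian variety with CM by $K$.

Suppose that $Y$ is a cubic fourfold or a quartic surface. Up to a Tate
twist, $V$ then has weight two with $\dim V^{2,0}=1$, so it has a Kuga-Satake
variety $KS(V)$ \cite{KS}. Both $V_{1/2}$ and $K_{-1/2}$ occur in
$H^1(KS(V))$ \cite{Vo}, \cite{vG}. Following van Geemen and Izadi \cite{GI},
we call a cycle inducing
\[
V\inj V_{1/2}\otimes K_{-1/2}\subset H^1(KS(V))^{\otimes 2}
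\]
a Kuga-Satake correspondence. Our purpose is to give a simpler proof of their
main theorem, which extends a result of Voisin \cite{Vo}.

\medskip\noindent
{\bf Theorem (cf.\ \ref{KSthm}).}
Let $Y$ be the triple cover of $\PP^4$ branched along any smooth cubic
threefold, or the $4$-fold cyclic cover of $\PP^2$ branched along any smooth
quartic curve. There is a Kuga-Satake correspondence on $Y\times KS(V)^2$.

\medskip

For cubics, the known proof goes through a cubic fivefold $Z$. In \cite{GI},
Shioda's decomposition of $H^5(Z)$ \cite{Sh} yields a cycle which maps $V$
into $H^5(Z)\otimes K_{-1/2}$. To arrive on an abelian variety one must also
know that $H^5(Z)$ is identified with the $H^1$ of the intermediate Jacobian
by an algebraic cycle. As Laterveer explains \cite[Corollary 2.5]{La}, this
follows from theorems on the Chow groups of cubic fivefolds, or from
Collino's work on their planes \cite{Co}.

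Our proof stays on $Y$ and uses none of these results. At a general point
where the branch cubic meets its Hessian, the tangent hyperplane section of
$Y$ contains cones over plane cubics, typically two cones over the Fermat
cubic. Outside the cones, the covering automorphism is part of an action of
$\CC^*$, so it acts trivially on cohomology there. When the point moves in a
curve, the cones must therefore detect all of $V$. What remains is a question
on divisors.

The idea of sweeping out $Y$ by copies of a fixed curve appears in
\cite[Example 2.12]{vG} and \cite[6.4]{GI}, and our treatment of quartics is
a variant of the former. The family in \cite[6.4]{GI} is a different one, and
its effect on cohomology is left open there. Projecting a tangent hyperplane
section from its singular point is the classical way to prove that cubics are
unirational. A recent preprint \cite{OA} announces that the Kuga-Satake
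correspondence is algebraic for all projective K3 surfaces. We do not use it,
and for cubics $V$ has rank $22$, too large for the primitive cohomology of a
K3 surface.

We also give a short proof of the general theorem on which the argument of
\cite{GI} rests.

\medskip\noindent
{\bf Theorem (cf.\ \ref{real}).}
Let $C$ be the Fermat curve of degree $d$ and $Z$ the cyclic cover of
$\PP^{k+1}$ of degree $d$ branched along $Y$. Then $K_{-1/2}\subset H^1(C)$,
and $V_{1/2}(-1)$ embeds in $H^k(Y)\otimes H^1(C)$ and in the primitive
cohomology $H_0^{k+1}(Z)$.

\medskip

Like \cite{GI}, we use the rational map $Y\times C\dashrightarrow Z$ of
Shioda and Katsura \cite{SK}. The usual analysis factors it into a blow-up, a
quotient and a blow-down, and follows the cohomology through each. We only
observe that the classes involved have compact support in the open set where
the map is an unramified covering. (Compact supports are a familiar tool for
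equations in separated variables, see for instance \cite{Kl}.) The cycles of
\cite[5.2, 5.3]{GI} then follow in a few lines (Corollary \ref{KScor}).

Sections \ref{cones} and \ref{KS}, which prove the first theorem, are
independent of Section \ref{cover}. Cohomology and cycles have rational
coefficients, and a map on cohomology is called algebraic if a cycle induces
it.

\section{Hodge structures with a cyclotomic action}

\subsection{Half twists.}
This section is an explicit version of \cite[\S 2]{vG}. Fix $d\geq 3$,
$\zeta=e^{2\pi i/d}$ and $K=\QQ(\zeta)$. Let $V$ be a rational Hodge
structure with an automorphism $\alpha$ whose eigenvalues are primitive
$d$-th roots of unity. Write $V_a\subset V_\CC$ for the eigenspace of
$\zeta^a$, where $a$ is read modulo $d$ and represented in $0<a<d$.

The half twist $V_{1/2}$ is the same rational vector space, with $V_a^{p,q}$
given the type $(p-1,q)$ if $a<d/2$ and the type $(p,q-1)$ if $a>d/2$. We
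allow negative indices. In \cite{GI} the half twist is said to exist when
none occur.

\subsection{The curve $E$.}\label{E}
Let $E$ be the smooth projective curve with affine equation and automorphism
\[
s^2=t^d+1,\qquad \alpha(s,t)=(s,\zeta t).
\]
We write $\alpha$ also for the pull-back on cohomology. The forms
$t^{a-1}dt/s$ with $0<a<d/2$ are a basis of $H^{1,0}(E)$, with eigenvalues
$\zeta^a$. Let $R\subset H^1(E)$ be the part where the eigenvalues are
primitive $d$-th roots of unity. Each $R_a$ is a line, of type $(1,0)$ for
$a<d/2$ and of type $(0,1)$ otherwise. Thus $\dim_KR=1$, and $R$ is the Hodge
structure denoted by $K_{-1/2}$ in \cite{vG}, \cite{GI}. For $d=3,4$ the
curve $E$ is elliptic and $R=H^1(E)$.

Fix a non-zero $r=\sum r_a$ in $R$. Since $r$ generates $R$ over $K$, all its
components $r_a\in R_a$ are non-zero.

\subsection{Lemma.}\label{iota}
The formulas $\iota_\pm(v)=v\otimes r_{\pm a}$, for $v\in V_a$, define
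injective morphisms of Hodge structures
\[
\iota_+:V\lra V_{1/2}\otimes R,\qquad
\iota_-:V_{1/2}(-1)\lra V\otimes R.
\]
We have $\iota_+\alpha=(1\otimes\alpha)\iota_+$, and the image of $\iota_-$
is the space of invariants of $\alpha\otimes\alpha$.

\ts
The maps are defined over $\QQ$ because
$\iota_\pm(v)=\frac1d\sum_{j=1}^d\alpha^jv\otimes\alpha^{\mp j}r$. Let
$v\in V_a^{p,q}$ with $a<d/2$. Then $v\otimes r_a$ has type $(p,q)$ in
$V_{1/2}\otimes R$. Also $v\otimes r_{-a}$ has type $(p,q+1)$ in
$V\otimes R$, and this is the type of $v$ in $V_{1/2}(-1)$. The case $a>d/2$
follows by conjugation, and the other assertions are read off from the
formulas.
\qed

\section{The Hodge structure of a cyclic cover}

\subsection{Notation.}
Let $k\geq1$, let $X\subset\PP^k$ be a smooth hypersurface $F(x)=0$ of degree
$d$, and put
\[
Y=\{y^d=F(x)\}\subset\PP^{k+1},\qquad \alpha(x:y)=(x:\zeta y).
\]
Since $Y/\alpha=\PP^k$, the primitive cohomology $H^k_0(Y)$ has no non-zero
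invariants. From now on $V\subset H^k_0(Y)$ is the part where the eigenvalues
of $\alpha$ are primitive $d$-th roots of unity. For $d$ prime it is all of
$H^k_0(Y)$.

For completeness we include the computation of \cite[\S2]{GI}.

\subsection{Proposition.}\label{exist}
Write $k=qd+\ell$ with $-1\leq\ell\leq d-2$, and let $m$ be the largest
integer less than $d/2$ and prime to $d$. Then $V^{k-j,j}=0$ for $j<q$ and
$V^{k-q,q}\neq0$. The half twist of $V(q)$ exists if and only if
$\ell\geq m$.

\ts
Let $J$ be the Jacobian ring of $F$. It is non-zero exactly in the degrees
$0,\ldots,(k+1)(d-2)$, and $(k+1)(d-2)\geq d-1$. Griffiths' residues
\cite{Gr} identify $H_0^{k-j,j}(Y)$ with the part of degree $d(j+1)-k-2$ of
$J[y]/(y^{d-1})$, the summand $y^{a-1}J$ having eigenvalue $\zeta^a$. Hence,
for $a$ prime to $d$,
\[
V_a^{k-j,j}\cong J_{d(j-q)+d-\ell-1-a}.
\]
This vanishes for $j<q$, and for $j=q$ it is non-zero exactly when
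$a<d-\ell$. The half twist of $V(q)$ exists when no such $a$ exceeds $d/2$,
that is, when $d-m\geq d-\ell$.
\qed

\subsection{Remark.}\label{K3}
For even $d$ this is the criterion of \cite[Theorem 2.6]{GI}. For odd $d$,
the bound $\ell>(d-4)/2$ in the arXiv version of that theorem should read
$\ell>(d-3)/2$. For example, if $d=7$ and $k=2$, both $\zeta^3$ and $\zeta^4$
occur on $V^{2,0}$.

For $(d,k)=(3,4)$ or $(4,2)$ we have $q=k/2-1$. The computation shows that
$V(q)$ has weight two, that $\dim V(q)^{2,0}=1$, and that its half twist
exists.

\section{Realizing the half twist}\label{cover}

\subsection{The Shioda-Katsura map.}
Put
\[
C=\{w^d=z_0^d+z_1^d\}\subset\PP^2,\qquad
Z=\{F(x)=z_0^d+z_1^d\}\subset\PP^{k+2},
\]
and let $\alpha$ act on $C$ by $w\mapsto\zeta w$. Consider the open subsets
\[
Y^\circ=\{F(x)=1\},\qquad C^\circ=\{z_0^d+z_1^d=1\},\qquad
Z^\circ=\{F(x)\neq0\},
\]
the first two being the charts $y=1$ and $w=1$. The map
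\[
\rho:Y^\circ\times C^\circ\lra Z^\circ,\qquad (x,z)\longmapsto(x:z)
\]
is an unramified covering of degree $d$, with group generated by
$\alpha\times\alpha$. Let $\Gamma\subset Y\times C\times Z$ be the closure of
its graph, and let $W$ be the space of invariants of $\alpha\otimes\alpha$ in
$H_0^k(Y)\otimes H^1(C)$.

\subsection{Theorem.}\label{real}
There is an equivariant embedding $R\subset H^1(C)$, and the maps
\[
V_{1/2}(-1)\stackrel{\iota_-}{\lra}W\stackrel{\Gamma_*}{\lra}H^{k+1}_0(Z)
\]
are injective morphisms of Hodge structures.

\ts
In the chart $z_0=1$, the formulas $s=w^d+z_1^d$, $t=4^{1/d}wz_1$ define a
non-constant equivariant map $C\to E$. It embeds $R$ in $H^1(C)$, and Lemma
\ref{iota} gives the first map.

A class in $H^k_0(Y)$ has average zero under $\alpha$, so it vanishes on
$Y\setminus Y^\circ$, which is fixed pointwise. A class in $H^1(C)$ vanishes
on the finite set $C\setminus C^\circ$. Therefore every $\xi\in W$ is
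represented by a closed form with compact support in $Y^\circ\times C^\circ$.
After averaging, this form is $\rho^*\omega$ for a closed form $\omega$ with
compact support in $Z^\circ$. For any closed form $\eta$ on $Z$,
\[
\int_Z\Gamma_*\xi\cup[\eta]
=\int_{Y^\circ\times C^\circ}\rho^*\omega\wedge\rho^*\eta
=d\int_Z\omega\wedge\eta .
\]
So $\Gamma_*\xi=d\cdot[\omega]$. This class is primitive: $Z^\circ$ is the
complement of a hypersurface section, so the hyperplane class vanishes on it.
For a second class $\xi'=[\rho^*\omega']$ we get
\[
\int_Z\Gamma_*\xi\cup\Gamma_*\xi'=d^2\int_Z\omega\wedge\omega'
=d\int_{Y\times C}\xi\cup\xi'.
\]
The intersection form is non-degenerate on $H_0^k(Y)\otimes H^1(C)$, hence
also on the invariants $W$ of a finite group of isometries. Thus $\Gamma_*$
is injective on $W$. Being algebraic, it is a morphism of Hodge structures.
\qed

\medskip

For $(d,k)=(3,4)$ and $(4,2)$, the next statement is \cite[5.2, 5.3]{GI}. The
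deduction is theirs, written out on eigenvectors.

\subsection{Corollary.}\label{KScor}
There are cycles on $Y\times(Y\times C\times E)$ and on $Y\times(Z\times E)$
which induce $\iota_+:V(-1)\inj V_{1/2}(-1)\otimes R$, where $V_{1/2}(-1)$ is
embedded as above in $H^{k+1}(Y\times C)$ and in $H^{k+1}(Z)$ respectively.

\ts
The class $\delta=\sum_a r_{-a}\otimes r_a\in H^1(C)\otimes H^1(E)$ is the
average of $r\otimes r$, so it is rational. It has type $(1,1)$, so it is a
divisor class. The map $v\mapsto v\otimes\delta$, followed by averaging over
$\alpha\times\alpha\times1$, is therefore algebraic. It sends $v\in V_a$ to
$v\otimes r_{-a}\otimes r_a=(\iota_-\otimes1)\iota_+(v)$. This gives the
first cycle, and composing with $\Gamma_*\otimes1$ gives the second.
\qed

\section{Cones on a cyclic cubic fourfold}\label{cones}

\subsection{Tangent hyperplanes.}\label{tangent}
In \ref{tangent} and \ref{detect} we take $d=3$ and $k=4$. Write
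$F(x)=\Phi(x,x,x)$ with $\Phi$ symmetric and trilinear. For $p\in X$,
represented by a vector in $\CC^5$, put
\[
H_p=\{x\in\CC^5:\ \Phi(p,p,x)=0\},\qquad Q_p(x)=\Phi(p,x,x)\quad(x\in H_p).
\]
Then $p\in H_p$, and for $x\in H_p$ we have
\begin{equation}\label{taylor}
F(x+\lambda p)=F(x)+3\lambda Q_p(x),\qquad Q_p(x+\lambda p)=Q_p(x).
\end{equation}

If $p$ lies on the Hessian $\det\Phi(p,\cdot,\cdot)=0$, there is a $u\neq0$
with $\Phi(p,u,\cdot)=0$. This $u$ lies in $H_p$, and it is not a multiple of
$p$ because $X$ is smooth. Both $p$ and $u$ are in the kernel of $Q_p$, so
$Q_p$ has rank at most two.

Moreover $Q_p=0$ for only finitely many $p\in X$. Indeed, the differential of
the Gauss map $p\mapsto H_p$ vanishes at such points, and this map contracts
no curve, being given by quadrics without common zero. Taking a general
linear section of the intersection of $X$ with its Hessian, we find an
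irreducible projective curve $B_0\subset X$ along which $Q_p$ has rank one or
two. Define
\[
I=\{(p,(x:y))\in B_0\times Y:\ x\in H_p\},\qquad T=\{Q_p(x)=0\}\subset I.
\]
The fibre of $T$ over $p$ is the preimage in $Y$ of one or two planes through
$p$, so it is a surface. As $T$ is defined by two equations in
$B_0\times Y$, its components have dimension at least three. Hence they all
dominate $B_0$.

\subsection{Lemma.}\label{detect}
The pull-back $V\to H^4(T)$ is injective.

\ts
For every $x$, the equation $\Phi(p,p,x)=0$ has a solution $p$ on the
projective curve $B_0$. So $I\to Y$ is surjective, and since $Y$ is smooth,
$H^4(Y)\to H^4(I)$ is injective. By \eqref{taylor}, the formula
\[
\tau\cdot\bigl(p,(x:y)\bigr)=
\Bigl(p,\Bigl(x+\frac{(\tau^3-1)y^3}{3Q_p(x)}\,p\ :\ \tau y\Bigr)\Bigr)
\]
defines an action of $\CC^*$ on $I\setminus T$, and $\tau=\zeta$ acts as
$\alpha$. Since $\CC^*$ is connected, $\alpha$ is the identity on the first
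term of the exact sequence
\[
H^4_c(I\setminus T)\lra H^4(I)\lra H^4(T).
\]
A class in $V$ which vanishes on $T$ is therefore invariant, hence zero.
\qed

\subsection{Proposition.}\label{curve}
Let $(d,k)=(3,4)$ or $(4,2)$, and let $N\subset H^k(Y)$ be the space of
classes orthogonal to all algebraic classes. There are a smooth projective
curve $B$, possibly disconnected, and an algebraic map
\[
\phi:H^k(Y)\lra H^1(B)\otimes H^1(E),\qquad
\phi\,\alpha=(1\otimes\alpha)\,\phi,
\]
which is injective on $N$.

\ts
We first parametrize $T$ in the cubic case. Let $p$ be the geometric generic
point of $B_0$, and consider one of the planes where $Q_p=0$. By
\eqref{taylor}, $F$ restricts on it to a binary cubic form in the coordinates
modulo $p$. Putting this form in normal form, we get a basis $p,p',p''$ with
\[
F(\lambda p+sp'+p'')=c(s),\qquad c(s)=s^2-1,\ \ s,\ \ 1\ \text{ or }\ 0 .
\]
The basis is defined over the function field of a smooth projective curve
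$B'$ covering $B_0$. The preimage of the plane is the cone parametrized by
\[
(\lambda p+sp'+p'':t),\qquad t^3=c(s).
\]
In the first case the curve $t^3=c(s)$ is $E$, with its automorphism
$\alpha$. In the other cases its components are rational. As $q=1$, each
component of $T$ is thus dominated by a rational map
\begin{equation}\label{param}
B'\times D\times\PP^q\dashrightarrow T,
\end{equation}
where either $D=E$ and the map commutes with $\alpha$, or $D=\PP^1$.

In the quartic case $q=0$, and the same holds with $T=Y$. Indeed, the tangent
line at the generic point of $X$ meets $X$ in two further distinct points. So
over a finite extension it has a basis $p',p''$ with $F(sp'+p'')=s^2-1$. The
tangent lines cover $\PP^2$, hence $(sp'+p'':t)$ is a dominant equivariant
map $B'\times E\dashrightarrow Y$.

Now blow up smooth centres to turn each map \eqref{param} into a morphism
$M\to T$, and let $g:M\to Y$ and $\pi:M\to B'\times D$ be the induced maps.
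We use a standard consequence of the theory of weights
\cite[Proposition 8.2.7]{De}: given morphisms of projective varieties
$\widetilde T\to T\to Y$, with $\widetilde T$ and $Y$ smooth and the first
map surjective, a class on $Y$ vanishes on $\widetilde T$ if and only if it
vanishes on $T$. Take for $\widetilde T$ the disjoint union of the $M$. For
cubics $N\subset V$, so Lemma \ref{detect} applies, and for quartics $T=Y$.
In both cases a non-zero $v\in N$ has $g^*v\neq0$ on some $M$.

On this $M$, the class $g^*v$ pairs non-trivially with $H^2(M)$ by Poincar\'e
duality. That space is spanned by divisor classes and
$\pi^*(H^1(B')\otimes H^1(D))$. By the projection formula and the definition
of $N$, the class $g^*v$ is orthogonal to all divisors. So $D=E$, and the
K\"unneth component $\phi_M(v)$ of $\pi_*g^*v$ in $H^1(B')\otimes H^1(E)$ is
non-zero.

The map $\phi_M$ is algebraic, since the K\"unneth projectors of curves are.
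It is equivariant, since the cycle $(g,\pi)_*[M]$ depends only on the
equivariant map \eqref{param}. Let $B$ be the disjoint union of the curves
$B'$ for which $D=E$, and let $\phi$ have the components $\phi_M$.
\qed

\section{The Kuga-Satake correspondence}\label{KS}

\subsection{}\label{KSdef}
Let $(d,k)=(3,4)$ or $(4,2)$, and let $KS(V)$ be the Kuga-Satake variety of
the weight two Hodge structure $V(q)$ (see \ref{K3}). The Hodge structures
$V(q)_{1/2}$ and $R=H^1(E)$ are summands of $H^1(KS(V))$ \cite[\S3]{vG}. This
fact serves only to define the inclusion
\begin{equation}\label{ks}
V(q)\stackrel{\iota_+}{\lra}V(q)_{1/2}\otimes R
\subset H^1(KS(V))\otimes H^1(KS(V))
\end{equation}
of \cite[5.1]{GI}. As in that paper, the other summands of the Clifford
algebra play no role.

\subsection{Theorem.}\label{KSthm}
For any abelian variety $A$, every morphism of Hodge structures
\[
\kappa:H^k(Y)(q)\lra H^1(A)\otimes H^1(E)\qquad\text{with}\quad
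\kappa\,\alpha=(1\otimes\alpha)\,\kappa
\]
is algebraic. In particular, \eqref{ks} is induced by a cycle on
$Y\times KS(V)^2$.

\ts
Take $N$, $B$ and $\phi$ from Proposition \ref{curve}. Polarizable Hodge
structures are semisimple, so there is a morphism of Hodge structures
\[
\psi:H^1(B)\otimes H^1(E)\lra H^1(A)\otimes H^1(E)
\]
with $\psi\phi=\kappa$ on $N$. As $N$ is stable under $\alpha$, we may
average and assume that $\psi$ commutes with $1\otimes\alpha$. The commutant
of $\alpha$ in ${\rm End}(H^1(E))$ has the basis $1,\alpha$, both of type
$(0,0)$. Hence
\[
\psi=f_0\otimes1+f_1\otimes\alpha
\]
with morphisms of Hodge structures $f_i:H^1(B)\to H^1(A)$. Such a morphism is
a rational $(1,1)$-class on $B\times A$, so it is algebraic by Lefschetz'
theorem. Therefore $\psi\phi$ is algebraic.

Let $c_1,\ldots,c_n$ be a basis of the algebraic classes in $H^k(Y)$. Since
$\kappa-\psi\phi$ vanishes on $N$, it has the form
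$v\mapsto\sum(v\cdot c_i)\,\delta_i$, with $\delta_i\in H^2(A\times E)$ in
its image. It is a morphism of Hodge structures which factors through
$(H^k(Y)/N)(q)$, and this quotient is purely of type $(1,1)$. So the
$\delta_i$ are divisor classes, and $\kappa-\psi\phi$ is induced by the cycle
$\sum c_i\times\delta_i$. Thus $\kappa$ is algebraic.

For the last assertion take $A=KS(V)$, and let $\kappa$ be $\iota_+$ on $V$
and zero on the $\alpha$-stable complement of $V$ in $H^k(Y)$. The hypothesis
holds by Lemma \ref{iota}. It remains to compose with the inclusion
$H^1(E)\subset H^1(KS(V))$, which is algebraic for the same reason as the
$f_i$.
\qed

\end{document}
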